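\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\xx{\mathbf{x}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\tS{{\widetilde S}}
\newcommand\So{{S^\circ}}
\newcommand\Dfour{{\mathbf D}_4}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Denominators and rational points]{Denominators and rational points on the split $\Dfour$ quartic Del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manin's conjecture for the split quartic Del Pezzo surface of type $\Dfour$, a theorem of Derenthal and Tschinkel. The universal torsor is replaced by M\"obius inversion over the denominators of two affine coordinates. The error term improves from $O(B(\log B)^3)$ to $O(B\log B)$.
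\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H(\xx)=\max_i|x_i|$ be the height of a point $\xx\in\PP^n(\QQ)$, written with coprime integer coordinates. Sorting fractions by their denominators and applying M\"obius inversion, one finds
\[\#\{\xx\in\PP^1(\QQ)\mid H(\xx)^2\le B\}\sim\frac{12}{\pi^2}B.\]
This is the first case of a conjecture of Manin \cite{FMT}, whose leading constant was predicted by Peyre \cite{Pey}. We are concerned with the following case.

\begin{conj}\label{conj}
Suppose that $S\subset\PP^4$ is a split quartic Del Pezzo surface over $\QQ$, possibly with rational double points, and let $\So$ be the complement of its lines. Then, with Peyre's constant $c_{S,H}$,
\[N(B):=\#\{\xx\in\So(\QQ)\mid H(\xx)\le B\}\sim c_{S,H}B(\log B)^5.\]
\end{conj}

Throughout, $S$ is the surface
\begin{equation}\label{eq:surface}
x_0x_3-x_1x_4=x_0x_1+x_1x_3+x_2^2=0,
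\end{equation}
which has one singular point, of type $\Dfour$. Derenthal and Tschinkel \cite{DT} established Conjecture~\ref{conj} for $S$ by proving the following theorem with error term $O(B(\log B)^3)$.

\begin{theorem}\label{thm:main}
There is a monic polynomial $Q$ of degree $5$ such that, for $B\ge2$,
\[N(B)=c_{S,H}\,B\,Q(\log B)+O(B\log B).\]
Here
\[c_{S,H}=\frac{\omega_\infty}{34560}\prod_p\Big(1-\frac1p\Big)^6\Big(1+\frac6p+\frac1{p^2}\Big),\]
and $\omega_\infty$ is three times the volume of the set of $(t,u,v)\in\RR^3$ with
\[0\le v\le1,\qquad |tv^2|,\ |v^2u|,\ |v(tv+u^2)|,\ |t(tv+u^2)|\le1.\]
The constant $c_{S,H}$ agrees with Peyre's prediction.
\end{theorem}

The proof in \cite{DT} lifts rational points to a universal torsor in nine variables by extracting five greatest common divisors, and treats the resulting coprimality conditions in twelve cases. Derenthal and Frei \cite{DF} use the same torsor over imaginary quadratic fields, with error term $O(B(\log B)^4\log\log B)$. The surface is also an equivariant compactification of a solvable group $\mathbb G_{\mathrm a}\rtimes\mathbb G_{\mathrm m}$ \cite{DL}. Following work on the $ax+b$ group \cite{TT,Wang}, Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem~1]{TTT} have recently treated smooth compactifications of solvable groups with strict normal crossings boundary by adelic methods. Their theorem gives the leading term only.

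Our proof uses no torsor and no group action. The points of $\So$ are the solutions of $x+y+u^2=0$, and the finite part of the height is the product $n$ of the denominators of $x$ and $y$. We make two observations.
\begin{itemize}
\item If we only ask that the denominators \emph{divide} given integers, then $u$ runs through a full arithmetic progression, and so does $x$ for each $u$. Such points are counted by an area, with no coprimality conditions.
\item The integer $n$ is squarefull. Hence the errors produced by M\"obius inversion need only be summed over a sparse set.
\end{itemize}
The affine chart and the order of summation are those of \cite{DT}. So is the final use of a product of zeta functions, which is also found in \cite{BB}. The count by rows is a simple case of the method of Davenport \cite{Dav}, and our main term is the volume of an adelic height ball, as studied in \cite{CLT}.

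Section~\ref{sec:geometry} describes the chart and the desingularization. Section~\ref{sec:manin} evaluates a local series and Peyre's constant. Sections~\ref{sec:den} and~\ref{sec:sum} reduce $N(B)$ to a weighted sum of one multiplicative function, which is estimated in Section~\ref{sec:proof}. Lemmas~\ref{lem:resolution} and~\ref{lem:peyre} serve only to identify the constant with Peyre's and play no part in the count.

\section{Geometric background}\label{sec:geometry}

For a point $(x,u)$ of the affine plane, we always write
\[y:=-x-u^2.\]

\begin{lemma}\label{lem:chart}
The map $\psi(x,u)=(x:1:u:y:xy)$ is an isomorphism $\A^2\to\So$.
\end{lemma}

\begin{proof}
By \eqref{eq:surface}, $\psi$ is an isomorphism onto $S\cap\{x_1\ne0\}$, whose complement is the pair of lines $x_1=x_2=x_0x_3=0$. On any further line, $x$, $y$, $u$ and $xy$ would be polynomials of degree at most one in a parameter. Then $u^2=-x-y$ forces $u$ to be constant, and $xy=-x(x+u^2)$ forces $x$ to be constant, which is absurd.
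\end{proof}

For $p\le\infty$ and $(x,u)\in\QQ_p^2$, put
\[h_p(x,u)=\max(1,|x|_p,|y|_p,|u|_p,|xy|_p),\qquad h=h_\infty.\]
Then $H\circ\psi=\prod_{p\le\infty}h_p$ on $\QQ^2$. For a prime $p$ we have $|u|_p^2\le\max(|x|_p,|y|_p)$, so
\begin{equation}\label{eq:hp}
h_p(x,u)=\max(1,|x|_p)\max(1,|y|_p).
\end{equation}
In the definition of $\omega_\infty$, replace $(t,u)$ by $(vx,vu)$. The Jacobian is $v^2$, and the conditions become $0\le v^3h(x,u)\le1$. Integrating over $v$ gives
\begin{equation}\label{eq:real}
\omega_\infty=\iint_{\RR^2}\frac{\dd x\dd u}{h(x,u)}.
\end{equation}

\begin{lemma}\label{lem:resolution}
Let $\tS$ be the minimal desingularization of $S$. Then $\tS\setminus\So$ consists of six curves defined over $\QQ$. They form a basis of $\Pic(\tS_{\overline\QQ})$ and generate the effective cone. The coordinate $x_1$ is a section of $-K_\tS$ that vanishes along them to orders $4,3,3,2,2,2$.
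\end{lemma}

\begin{proof}
On the two lines, the quadrics in \eqref{eq:surface} have gradients $(x_3,-x_4,0,x_0,0)$ and $(0,x_0+x_3,0,0,0)$, so the only singular point is $q=(0:0:0:0:1)$. In the chart $x_4=1$ it is the $\Dfour$ singularity $x_2^2+x_0x_3(x_0+x_3)=0$, and $x_1=x_0x_3$. By adjunction, $-K_\tS$ is the pullback of $\mathcal O(1)$.

Blowing up $q$, with $x_3=tx_0$ and $x_2=wx_0$, gives
\[w^2+x_0t(1+t)=0,\qquad x_1=tx_0^2,\]
and a symmetric chart with $x_0$ and $x_3$ exchanged. Thus $x_1$ has order $4$ along the exceptional curve $x_0=w=0$, and order $2$ along the line $t=w=0$ and along its mirror image. Three nodes remain on the exceptional curve, at $t=0,\infty,-1$. Blowing them up gives $\tS$ and three more curves, along which $x_1$ has orders $3,3,2$.

The six curves form a basis because $\A^2$ has trivial Picard group and only constant units. The effective cone of a split generalized Del Pezzo surface of degree at most $7$ is generated by its $(-1)$- and $(-2)$-curves \cite[Theorem~3.10]{DJT}. Such a curve has anticanonical degree $1$ or $0$. It therefore maps to a line or to $q$, and is one of the six.
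\end{proof}

\section{Manin's conjecture}\label{sec:manin}

Both Peyre's $p$-adic densities and our main term come from the series
\[F_p(s)=(1-p^{-s})^2\sum_{i,j\ge0}p^{\min(i,j)+\lfloor\max(i,j)/2\rfloor-(i+j)s}.\]

\begin{lemma}\label{lem:series}
Put $z_\nu=p^{\nu-1-\nu s}$. For $\Re s>3/4$,
\[F_p(s)=(1-z_1)^2\,\frac{1+2z_1+2z_2+2z_3+z_2^2}{(1-z_2)(1-z_4)}.\]
In particular, $F_p(1)=1+6/p+1/p^2$.
\end{lemma}

\begin{proof}
Each pair $(i,j)$ with $i\ge j$ is obtained in a unique way from one of $(0,0)$, $(1,0)$, $(1,1)$, $(2,1)$ by adding nonnegative multiples of $(2,0)$ and $(2,2)$. These two steps multiply the summand by $z_2$ and $z_4$. So the sums over $i\ge j$ and over $i=j$ are
\[\frac{1+z_1+z_2+z_3}{(1-z_2)(1-z_4)}\qquad\text{and}\qquad\frac{1+z_2}{1-z_4}.\]
The full sum is twice the first minus the second.
\end{proof}

\begin{lemma}\label{lem:peyre}
Peyre's constant for $S$ and $H$ is the number $c_{S,H}$ of Theorem~\ref{thm:main}.
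\end{lemma}

\begin{proof}
The surface $\tS$ is rational over $\QQ$ and split, of Picard rank $6$. Hence Peyre's constant is $\alpha\,\tau_\infty\prod_p(1-1/p)^6\tau_p$. Here $5!\,\alpha$ is the integral of $\exp\langle K_\tS,\cdot\rangle$ over the dual of the effective cone, and $\tau_p$ is the volume of $\tS(\QQ_p)$ for the measure attached to the height. By Lemma~\ref{lem:resolution},
\[\alpha=(5!\cdot4\cdot3^2\cdot2^3)^{-1}=1/34560.\]

The sections $x_1$ and $\partial_x\wedge\partial_u$ both trivialize $-K_\tS$ on $\A^2$. They agree up to a rational constant, which we may take to be $1$ by the product formula. The local measures are therefore $h_p^{-1}\dd x\dd u$, and $\tau_\infty=\omega_\infty$ by \eqref{eq:real}.

For a prime $p$, let $\Omega_{i,j}=\{(x,u)\in\QQ_p^2\mid |x|_p\le p^i,\ |y|_p\le p^j\}$. By \eqref{eq:hp},
\[h_p^{-1}=(1-1/p)^2\sum_{i,j\ge0}p^{-i-j}\,\mathbf 1_{\Omega_{i,j}}.\]
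For fixed $u$, the balls $|x|_p\le p^i$ and $|x+u^2|_p\le p^j$ meet exactly when $|u|_p^2\le p^{\max(i,j)}$, and then one contains the other. So $\Omega_{i,j}$ has Haar measure $p^{\min(i,j)+\lfloor\max(i,j)/2\rfloor}$, and $\tau_p=F_p(1)$.
\end{proof}

\section{Denominators}\label{sec:den}

Write $\den(x)$ for the positive denominator of $x\in\QQ$ in lowest terms. For positive integers $n,a,b$ and real $T\ge1$, let
\begin{align*}
N_n(T)&=\#\{(x,u)\in\QQ^2\mid \den(x)\den(y)=n,\ h(x,u)\le T\},\\
L_{a,b}(T)&=\#\{(x,u)\in\QQ^2\mid ax\in\ZZ,\ by\in\ZZ,\ h(x,u)\le T\}.
\end{align*}

\begin{lemma}\label{lem:moebius}
We have
\[N(B)=\sum_{\substack{n\le B\\ n\text{ squarefull}}}N_n(B/n),\qquad N_n(T)=\sum_{abcd=n}\mu(c)\mu(d)L_{a,b}(T).\]
\end{lemma}

\begin{proof}
By \eqref{eq:hp}, the point $\psi(x,u)$ has height $\den(x)\den(y)h(x,u)$. If a prime $p$ divided $\den(x)\den(y)$ exactly once, then $u^2=-x-y$ would have $p$-adic valuation $-1$. This is impossible, and the first formula follows.

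The sum of $\mu(c)$ over the factorizations $k=ac$ with $ax\in\ZZ$ is $1$ if $\den(x)=k$, and $0$ otherwise. Applying this to $x$ and to $y$ gives the second formula.
\end{proof}

Let $g=g(a,b)=\gcd(a,b)$, and let $m=m(a,b)$ be the largest integer whose square divides $\lcm(a,b)$.

\begin{lemma}\label{lem:rows}
Fix $u\in\QQ$. The set of $x$ with $ax,by\in\ZZ$ is a coset of $\frac1g\ZZ$ if $u\in\frac1m\ZZ$, and is empty otherwise.
\end{lemma}

\begin{proof}
The set is $\frac1a\ZZ\cap(-u^2+\frac1b\ZZ)$. It is nonempty exactly when $u^2$ lies in $\frac1a\ZZ+\frac1b\ZZ=\frac1{\lcm(a,b)}\ZZ$, that is, when $\den(u)\mid m$. It is then a coset of $\frac1a\ZZ\cap\frac1b\ZZ=\frac1g\ZZ$.
\end{proof}

\section{Summations}\label{sec:sum}

Let $V(T)$ be the area of the region $\{(x,u)\in\RR^2\mid h(x,u)\le T\}$.

\begin{lemma}\label{lem:count}
For $T\ge1$ we have $V(T)\asymp T^{3/4}$ and, uniformly in $a$ and $b$,
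\[L_{a,b}(T)=gm\,V(T)+O\big((g+m)\sqrt T\big).\]
\end{lemma}

\begin{proof}
Put $w=x+u^2/2$, so that $\max(|x|,|y|)=|w|+u^2/2$ and $xy=u^4/4-w^2$. With $r_\pm=\max(0,u^4/4\pm T)^{1/2}$, the region is given by
\[|u|\le T,\qquad r_-\le|w|\le\min(r_+,\,T-u^2/2).\]
Its slice at a fixed $u$ consists of at most two intervals, and is empty if $|u|>\sqrt{2T}$. The length $\ell(u)$ of the slice is even in $u$ and satisfies
\[\ell(u)\le2(r_+-r_-)\le4T/r_+\le4\sqrt T.\]
Integrating $4T/r_+$ gives $V(T)\ll T^{3/4}$. The lower bound holds because the region contains the box $|x|,u^2\le\sqrt T/2$.

For $u\ge0$, the function $r_+-r_-$ increases as long as $r_-=0$. After that it equals $2T/(r_++r_-)$ and decreases. The function $T-u^2/2-r_-$ decreases for all $u\ge0$. Hence, for each $\lambda>0$, the set $\{u\in\RR\mid\ell(u)>\lambda\}$ consists of at most two intervals. Counting the points of $\frac1m\ZZ$ in this set and integrating over $0<\lambda\le4\sqrt T$, we get
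\[\sum_{u\in\frac1m\ZZ}\ell(u)=mV(T)+O(\sqrt T).\]
Now Lemma~\ref{lem:rows} gives
\[L_{a,b}(T)=\sum_{\substack{u\in\frac1m\ZZ\\|u|\le\sqrt{2T}}}\big(g\,\ell(u)+O(1)\big)=gm\,V(T)+O\big((g+m)\sqrt T\big).\qedhere\]
\end{proof}

Since $g$ and $m$ are determined prime by prime, the function
\[\Delta(n)=\sum_{abcd=n}\mu(c)\mu(d)\,g(a,b)\,m(a,b)\]
is multiplicative. The Euler factor of its Dirichlet series at $p$ is $F_p(s)$, by the definition of $F_p$.

\begin{lemma}\label{lem:reduction}
We have $\Delta(n)\ge0$ for all $n$, and for $B\ge2$,
\[N(B)=\sum_{n\le B}\Delta(n)V(B/n)+O(B\log B).\]
\end{lemma}

\begin{proof}
Put $e_1(n)=\sum_{abcd=n}g(a,b)$ and $e_2(n)=\sum_{abcd=n}m(a,b)$. By Lemmas~\ref{lem:moebius} and~\ref{lem:count},
\[N_n(T)=\Delta(n)V(T)+O\big((e_1(n)+e_2(n))\sqrt T\big).\]
Dividing by $V(T)$ and letting $T\to\infty$ shows that $\Delta(n)\ge0$. Since $\Delta(p)=2-2=0$, the function $\Delta$ is supported on squarefull integers. So it remains to prove, for $e\in\{e_1,e_2\}$, that
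\begin{equation}\label{eq:error}
\sum_{\substack{n\le B\\ n\text{ squarefull}}}e(n)\sqrt{B/n}\ll B\log B.
\end{equation}

The function $e$ is multiplicative, and $e(p^\nu)\le(\nu+1)^3p^{\nu/2}$ because $g,m\le\sqrt{ab}$. Moreover $e(p^2)\le2p+8$, since at most two of its ten terms equal $p$ and the others equal $1$. For squarefree $k$ this gives $e(k^2)/k\le\sum_{j\mid k}\prod_{p\mid j}(1+8/p)$. Hence, for $K\le B$,
\[\sum_{k\le K}\mu^2(k)\frac{e(k^2)}k\le K\prod_{p\le B}\Big(1+\frac1p+\frac8{p^2}\Big)\ll K\log B.\]
Write $n=k^2n'$ with $k$ squarefree, $n'$ cubefull and $\gcd(k,n')=1$, and take $K=\sqrt{B/n'}$. The left side of \eqref{eq:error} is then
\[\ll B\log B\sum_{n'\text{ cubefull}}\frac{e(n')}{n'}=B\log B\prod_p\big(1+O(p^{-3/2})\big)\ll B\log B.\qedhere\]
\end{proof}

\section{Completion of the proof}\label{sec:proof}

Let $M(X)=\sum_{n\le X}\Delta(n)$. We estimate it by the usual contour shift.

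\begin{lemma}\label{lem:mean}
There is a polynomial $P$ of degree $5$, with leading coefficient $c_{S,H}/\omega_\infty$, such that
\[M(X)=XP(\log X)+O(X^{64/65})\qquad\text{for all }X>0.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:series}, for $\Re s>1$,
\[F(s):=\sum_{n\ge1}\Delta(n)n^{-s}=\zeta(2s-1)^3\zeta(3s-2)^2\zeta(4s-3)\,G(s),\]
where
\[G(s)=\prod_p(1-z_1)^2(1-z_2)^2(1-z_3)^2(1+2z_1+2z_2+2z_3+z_2^2).\]
The factor at $p$ is a polynomial in $z_1,z_2,z_3$ without linear terms. It is therefore $1+O(p^{-5/4})$ for $\Re s>7/8$, and $G$ is holomorphic and bounded there. Define $XP(\log X)$ to be the residue of $F(s)X^s/s$ at $s=1$. Then $P$ has degree $5$ and leading coefficient
\[\frac{G(1)}{5!\cdot2^3\cdot3^2\cdot4}=\frac1{34560}\prod_p\Big(1-\frac1p\Big)^6\Big(1+\frac6p+\frac1{p^2}\Big).\]

For fixed $0<\eta<1$, we have the elementary bound $\zeta(s)\ll|\Im s|^\eta$ when $\Re s\ge1-\eta$ and $|\Im s|\ge1$. Using it with $\eta=2/32$, $3/32$, $4/32$, we get $F(s)\ll|\Im s|^{1/2}$ for $\Re s\ge31/32$ and $|\Im s|\ge1$. In the formula
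\[\int_0^XM(t)\dd t=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}F(s)\frac{X^{s+1}}{s(s+1)}\dd s\]
we may thus move the contour to $\Re s=31/32$. This gives
\[\int_0^X\big(M(t)-tP(\log t)\big)\dd t\ll X^{63/32}.\]
Let $X$ be large and $Y=X^{63/64}$. Since $M$ is nondecreasing, $M(X)$ lies between the averages of $M$ over $[X-Y,X]$ and $[X,X+Y]$. Both averages are $XP(\log X)+O(Y(\log X)^5)$, which proves the estimate for large $X$. For bounded $X$, including $X\to0$, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $h\ge1$ and $V(T)\ll T^{3/4}$, the function $h^{-\sigma}$ is integrable on $\RR^2$ for every $\sigma>3/4$. By Lemma~\ref{lem:mean},
\begin{align*}
\sum_{n\le B}\Delta(n)V(B/n)&=\iint_{\RR^2}M(B/h)\dd x\dd u\\
&=B\iint_{\RR^2}\frac{P(\log B-\log h)}h\dd x\dd u+O(B^{64/65}).
\end{align*}
The last integral converges absolutely and is a polynomial of degree $5$ in $\log B$. By \eqref{eq:real}, its leading coefficient is $c_{S,H}$. Lemma~\ref{lem:reduction} now gives the asymptotic formula, and Lemma~\ref{lem:peyre} identifies $c_{S,H}$ with Peyre's constant.
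\end{proof}

\end{document}
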